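# The Instability Of A Populated Electroweak String

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically the order ħ fermionic energy shift when an electroweak string with populated zero modes is given a small charged perturbation. The whole Dirac spectrum is included, the quark masses and Weinberg angle are arbitrary, and the perturbation may vary along the string. Populating the zero modes has been proposed as a cure for the instability caused by the Dirac sea. We show that it only moves this instability to a wave number equal to twice the Fermi momentum, where it reappears with the same logarithmic coefficient. At this order no zero temperature population stabilises the Z-string, whatever the couplings. We also find an instability to a longitudinal W field. At weak coupling it sets in before the population can offset the classical instability.

## 1. Introduction

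The Z-string [1,2] is a Nielsen-Olesen vortex embedded in the electroweak theory. It has no topological protection. For physical couplings it has a classical mode of instability in the charged fields [3], and recent simulations follow this mode until the string dissolves [4]. Scalar bound states can enlarge the region of stability [5], so it is natural to ask whether the quark zero modes carried by the string [6] can do the same.

Naculich [7] found that the empty string is in fact destabilised by quarks. A charged perturbation of amplitude $\epsilon$ mixes the up and down zero modes, and their negative energy states contribute a term proportional to $\epsilon^2\log\epsilon^2$. Liu and Vachaspati [8] extended this to W perturbations, and Makhlin and Volovik [9] recognised it as a Peierls instability. Naculich also observed that a finite quark density cancels the logarithm, and left open whether a sufficiently dense string is stable.

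Groves and Perkins [10] included the massive bound states and the continuum. They computed the renormalised energy numerically for degenerate quarks, one Higgs profile and two amplitudes, and found a negative shift roughly proportional to $\epsilon^2$. They concluded that enough positive energy fermions would reverse its sign, and raised the possibility of a stable current carrying string. Weigel, Quandt and Graham [11] later found bound charged strings for a heavy degenerate doublet at $\theta_W=0$, although their favoured configuration is a trough in the Higgs field rather than a Z-string.

All of these electroweak calculations use backgrounds that are uniform along the string. The purpose of this paper is to remove that restriction and to settle the question of stabilisation at order ħ. The mechanism we use is that of Peierls [12], in the helical form known from the chiral Gross-Neveu model [13]. Helical charged condensates also occur in the purely bosonic electroweak theory [14]. What is new is the application to the populated Z-string, together with an exact treatment of the density dependence in the renormalised 3+1D theory.

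Sections 2 and 3 introduce the background and its Dirac equation. In section 4 we reduce the renormalised energy to a smooth term plus a sum over two levels. Section 5 illustrates the mechanism in a simple model, and the full calculation is given in section 6. Its main results are (25), (29) and (32). In section 7 we show that at weak coupling no population offsets the classical instability without creating another one.

## 2. The Z-String and its Charged Perturbations

The Higgs field and covariant derivative in the string background are

$$\phi_0=\eta f(r)e^{i\theta},\qquad D=\nabla-ic\,\nu(r)\nabla\theta, \tag{1}$$

where $c=-2(T_3-Q\sin^2\theta_W)$ is the Z charge of the field on which $D$ acts. For any Weinberg angle,

$$c(u_R)-c(u_L)=c(d_L)-c(d_R)=1. \tag{2}$$

We assume only that the fields are smooth, that $f>0$ for $r>0$, and that $f$ and $\nu$ approach 1 exponentially, together with their derivatives. The profiles need not solve the Nielsen-Olesen equations.

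We switch on the upper Higgs component and the charged gauge field,

$$\phi_+=\epsilon\,\chi(x,y)e^{iqz},\qquad W_j=\epsilon\,w_j(x,y)e^{iqz},\quad j=1,2,3. \tag{3}$$

The gauge coupling is absorbed in $W_j$, and $\chi$ and $w_j$ are smooth and rapidly decreasing. We call the perturbation *transverse* if $w_3=0$, and *longitudinal* if only $w_3$ is non-zero.

The classical energy density is a polynomial in the fields and is invariant under electromagnetic phase rotations. It is therefore independent of $z$ and even in $\epsilon$, so

$$\delta E_{cl}=K(q)\epsilon^2+O(\epsilon^4). \tag{4}$$

All energies are per unit length. As in [7,10], the total shift is $\delta E_{cl}+\hbar\,\delta E$, where $\delta E$ is the quark energy in the given background. The string is unstable if arbitrarily small charged perturbations make this total negative.

## 3. The Dirac Equation in the Modulated Background

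Consider one quark doublet with masses $m_{u,d}=g_{u,d}\eta>0$. Acting on $(u_R,u_L,d_R,d_L)$, the Hamiltonian is

$$H=\begin{pmatrix}h_u-i\alpha\partial_z&\epsilon Ve^{iqz}\\ \epsilon V^\dagger e^{-iqz}&h_d-i\alpha\partial_z\end{pmatrix}, \tag{5}$$

where

$$h_u=\begin{pmatrix}-i\sigma\cdot D&-m_ufe^{i\theta}\\-m_ufe^{-i\theta}&i\sigma\cdot D\end{pmatrix},\quad 
\alpha=\begin{pmatrix}\sigma^3&0\\0&-\sigma^3\end{pmatrix},\quad 
V=\begin{pmatrix}0&g_u\chi\\-g_d\chi&\sigma^jw_j\end{pmatrix}. \tag{6}$$

Here $\sigma\cdot D$ involves the two transverse directions. The operator $h_d$ has the same form, with $m_u\to m_d$, $e^{i\theta}\to e^{-i\theta}$ and the down quark charges. The matrix $\alpha$ anticommutes with $h_{u,d}$. It anticommutes with $V$ for a transverse perturbation and commutes with $V$ for a longitudinal one.

Let $T=+1$ on up quarks and $T=-1$ on down quarks. The perturbation couples an up quark of momentum $s+q/2$ only to a down quark of momentum $s-q/2$. For each $s$ we therefore have a two dimensional problem,

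$$H(s,\epsilon)=h+(s+\tfrac12qT)\alpha+\epsilon\hat V,\qquad h=\begin{pmatrix}h_u&0\\0&h_d\end{pmatrix},\quad \hat V=\begin{pmatrix}0&V\\V^\dagger&0\end{pmatrix}, \tag{7}$$

with the symmetry

$$TH(s,\epsilon)T=H(s,-\epsilon). \tag{8}$$

Each of $h_u$ and $h_d$ has exactly one normalised zero mode. As shown in appendix A, these are

$$u_0=(A_u,0,0,iB_u)^T,\qquad d_0=(0,-iA_d,B_d,0)^T, \tag{9}$$

where all four radial functions are strictly positive. They satisfy $\alpha u_0=u_0$ and $\alpha d_0=-d_0$, so their energies in (7) at $\epsilon=0$ are $\omega_u=q/2+s$ and $\omega_d=q/2-s$. Their mixing is

$$a=\langle u_0|V|d_0\rangle=\int d^2x\left[\chi\,(g_uA_uB_d+g_dB_uA_d)-i(w_1+iw_2)B_uB_d\right]. \tag{10}$$

Thus $a\neq0$ for any non-trivial Higgs perturbation with $\chi\geq0$ and $w_j=0$. We write $\Delta=|\epsilon a|$.

The square of $h_{u,d}$ is $-D^2+m_{u,d}^2$ plus a matrix potential that vanishes at infinity. Its spectrum below $m_{u,d}^2$ is therefore discrete, and there is a gap $M>0$ with $h^2\geq M^2$ on all states orthogonal to the zero modes. We call these states massive. They include both bound states and the continuum.

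## 4. Renormalising the Fermionic Energy

For a function $\xi(E)$, define

$$\langle\xi\rangle=\int\frac{ds}{2\pi}\,\mathrm{Tr}\left[\xi(H(s,\epsilon))-\xi(H(s,0))\right]. \tag{11}$$

Formally the Dirac sea energy shift is $\langle-|E|/2\rangle$. Following [10], we regulate it as

$$\delta E_{sea}(\tau)=\frac1{4\sqrt\pi}\int_\tau^\infty\frac{dt}{t^{3/2}}\langle e^{-tE^2}\rangle, \tag{12}$$

subtract the heat kernel counter term, and take $\tau\to0$.

Choose a smooth even function $F(E)$ that equals $-|E|/2$ for $|E|\geq M/4$. The difference $G=-|E|/2-F$ vanishes outside this interval. In appendix B we show that the renormalised energy is

$$\delta E_{sea}=E_F+\langle G\rangle,\qquad E_F=\Sigma(q)\epsilon^2+O(\epsilon^4), \tag{13}$$

where $E_F$ is a smooth function of $q$ and $\epsilon$. For small $\epsilon$, only the two levels $E_j(s,\epsilon)$ that descend from the zero modes can contribute to $\langle G\rangle$.

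We now populate the string. As in [10], the perturbation is adiabatic, so each level keeps its occupation number $n_j$. Relative to the sea, a level contributes $[n_j-\Theta(-E_j)]E_j$, where $\Theta$ is the step function. Adding this to (13) gives

$$\delta E=E_F+\int\frac{ds}{2\pi}\sum_{j=u,d}\left[G_{n_j}(E_j)-G_{n_j}(\omega_j)\right], \tag{14}$$

with

$$G_n(E)=(n-\tfrac12)E-F(E),\qquad G_n'(E)=n-b(E),\qquad b=\tfrac12+F'. \tag{15}$$

The functions $G_n$ are smooth. The function $b$ is a smoothed step, equal to 1 for $E\le-M/4$ and to 0 for $E\geq M/4$. Since $G_1$ vanishes for $E\le -M/4$ and $G_0$ vanishes for $E\geq M/4$, the integral in (14) covers only a bounded range of $s$. All of the ultraviolet physics is contained in $E_F$, which does not depend on the population.

Until section 6.5, both zero modes are filled up to the same energy $p$, so that $n_j=\Theta(p-\omega_j)$. This is the population considered in [7,10]. We allow $p$ to be any real number.

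## 5. A Two Level Model

Before the full calculation it is useful to discard the massive states. The Hamiltonian and its eigenvalues are then

$$\begin{pmatrix}q/2+s&\epsilon a\\ \epsilon a^*&q/2-s\end{pmatrix},\qquad E_\pm=\frac q2\pm\sqrt{s^2+\Delta^2}. \tag{16}$$

A gap opens at energy $q/2$. If $q<2p$, both levels near the gap are filled and their shifts cancel. This is why a population removes the logarithm at $q=0$. If $q>2p$, both are empty.

For $q=2p$ the gap opens at the Fermi level and only the lower level is filled. The states with $|s|<s_0$ then lower the energy by

$$J(s_0)=\int_{-s_0}^{s_0}\frac{ds}{2\pi}\left(\sqrt{s^2+\Delta^2}-|s|\right)=\frac{\Delta^2}{4\pi}\left[1+\log\frac{4s_0^2}{\Delta^2}\right]+O(\Delta^4). \tag{17}$$

This is the same gain as on the empty string. It remains to determine what the massive states and the renormalisation do to it.

## 6. The Modulated String

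Throughout this section the perturbation is transverse.

### 6.1 The Level Shifts

An up quark zero mode of energy $\omega$ has momentum $\omega$ and is coupled to down quarks of momentum $\omega-q$. The massive down quarks have $E^2\geq(\omega-q)^2+M^2$, and the massive up quarks have $E^2\geq\omega^2+M^2$. The level is therefore isolated from all massive states if $M^2+q(q-2\omega)>0$. The same condition holds for a down quark zero mode.

The condition is automatic for $|\omega|<M$ and is linear in $\omega$. It thus holds for every level that contributes to (14), provided

$$M^2+q(q-2p)>0. \tag{18}$$

We assume (18). It is satisfied for all $q$ when $|p|<M$, and near both $q=0$ and $q=2p$ for every $p$.

For $s\neq0$ the two levels are distinct, and (8) gives $E_j=\omega_j+\epsilon^2\sigma_j(\omega_j)+O(\epsilon^4)$. For the up quark, $\sigma_u$ is the expectation value of the down quark resolvent in the state $V^\dagger u_0$. Write

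$$V^\dagger u_0=a^*d_0+v_d,\qquad Vd_0=a\,u_0+v_u,$$

with $v_d$ and $v_u$ orthogonal to the zero modes. The state $d_0$ has energy $q-\omega$ and contributes $|a|^2/(2\omega-q)$. On the massive states,

$$\frac1{\omega-h_d-(\omega-q)\alpha}=\frac{\omega+h_d+(\omega-q)\alpha}{q(2\omega-q)-h_d^2}. \tag{19}$$

Since $\alpha v_d=-v_d$ and $h_d$ reverses the sign of $\alpha$, the term linear in $h_d$ has zero expectation value. The rest of the numerator reduces to $q$. At $q=0$ this is the cancellation found in [8].

For the down quark zero mode, the up quark momentum is $q-\omega$ and $\alpha v_u=v_u$, which gives the same numerator and denominator. Hence

$$\sigma_u(\omega)+\sigma_d(\omega)=\frac{2|a|^2}{2\omega-q}-\int\frac{q\,d\rho(\lambda)}{\lambda+q(q-2\omega)}. \tag{20}$$

Here $\rho$ is the sum of the spectral measures of $h_d^2$ in the state $v_d$ and of $h_u^2$ in the state $v_u$. It is positive, finite, supported on $\lambda\geq M^2$, and independent of $p$ and $q$. The right hand side of (20) equals $2\pi L'(\omega)$, where

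$$L(\omega)=\frac{|a|^2}{2\pi}\log\frac{|2\omega-q|}{M}+\frac1{4\pi}\int d\rho(\lambda)\log\left[1+\frac{q(q-2\omega)}{\lambda}\right]. \tag{21}$$

Near the crossing, say for $|s|<s_0$, the two levels must be treated together. We use a standard result of perturbation theory [15]. Under a bounded perturbation, the projector $P_\epsilon$ onto a part of the spectrum that is separated from the rest by a gap is analytic in $\epsilon$. So is the unitary operator

$$U=\left[P_\epsilon P_0+(1-P_\epsilon)(1-P_0)\right]\left[1-(P_\epsilon-P_0)^2\right]^{-1/2}, \tag{22}$$

which satisfies $UP_0U^\dagger=P_\epsilon$.

Take $P_\epsilon$ to project onto the two levels. They are then the eigenvalues of $U^\dagger HU$ restricted to the span of $u_0$ and $d_0$. By (8) this matrix has the form

$$\mathsf H=\begin{pmatrix}q/2+s+\epsilon^2x_u&\epsilon(a+\epsilon^2y)\\ \epsilon(a+\epsilon^2y)^*&q/2-s+\epsilon^2x_d\end{pmatrix}, \tag{23}$$

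where $x_u$, $x_d$ and $y$ are analytic in $s$ and $\epsilon^2$.

### 6.2 The Energy Shift Away From Resonance

Let $q\neq2p$. Near the crossing both levels have the same occupation number $n$, and their contribution to (14) involves only $\mathrm{tr}\,G_n(\mathsf H)$. This is smooth and even in $\epsilon$, including at $s=0$. The integrand of (14) can therefore be expanded uniformly, giving $\delta E=\Pi(q,p)\epsilon^2+O(\epsilon^4)$ with a bounded integrand for $\Pi$.

We may thus omit $|s|<t$, use (20), and let $t\to0$. This produces a principal value,

$$\Pi(q,p)=\Sigma(q)+\mathrm{P}\!\!\int d\omega\,[\Theta(p-\omega)-b(\omega)]\,L'(\omega). \tag{24}$$

Integrating by parts gives our first result,

$$\boxed{\;\Pi(q,p)=R(q)+\frac{|a|^2}{2\pi}\log\frac{|q-2p|}{M}+\frac1{4\pi}\int d\rho(\lambda)\log\left[1+\frac{q(q-2p)}{\lambda}\right]\;} \tag{25}$$

where

$$R(q)=\Sigma(q)+\int d\omega\,b'(\omega)L(\omega). \tag{26}$$

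The function $R$ is independent of $p$. It is smooth in $q$, because the logarithmic singularity of $L$ is convolved with the smooth function $b'$. It is also independent of the choice of $F$, because $\Pi$ is. A change of renormalisation scheme only adds a polynomial in $q$ to $R$.

Equation (25) therefore gives the density dependence exactly, and independently of the scheme. For $q\neq0$,

$$\Pi(q,p)-\Pi(q,0)=\frac{|a|^2}{2\pi}\log\left|1-\frac{2p}{q}\right|+\frac1{4\pi}\int d\rho(\lambda)\log\left[1-\frac{2pq}{\lambda+q^2}\right]. \tag{27}$$

Both logarithms are negative when $q>p>0$. At these wave numbers the population makes the string *less* stable.

Moreover, if $a\neq0$ then $\Pi\to-\infty$ as $q\to2p$, while $K(q)$ remains finite. For every $p$ there is thus an open band of wave numbers in which the second variation $K+\hbar\Pi$ is negative.

### 6.3 The Energy Shift At Resonance

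Now let $q=2p$. Near the crossing the lower level is filled and the upper one is empty. From (15) and (23),

$$G_1(E_-)+G_0(E_+)=-\mathrm{tr}\,F(\mathsf H)-\sqrt{\left(s+\tfrac12\epsilon^2(x_u-x_d)\right)^2+\epsilon^2|a+\epsilon^2y|^2}.$$

The first term is smooth and even in $\epsilon$. By the triangle inequality, the square root differs from $\sqrt{s^2+\Delta^2}$ by $O(\epsilon^2)$, uniformly in $s$.

Add $\sqrt{s^2+\Delta^2}-|s|$ to the integrand of (14) for $|s|<s_0$. The result is uniformly $O(\epsilon^2)$. After division by $\epsilon^2$, its limit at each $s\neq0$ is fixed by section 6.1. Dominated convergence then gives

$$\delta E=-J(s_0)+\epsilon^2\left\{\Sigma(2p)+\lim_{t\to0}\left[\int_{|\omega-p|>t}\!\!d\omega\,[\Theta(p-\omega)-b]L'+\frac{|a|^2}{2\pi}\log\frac{s_0}{t}\right]\right\}+o(\epsilon^2). \tag{28}$$

The integral in (28) equals

$$[1-b(p-t)]L(p-t)+b(p+t)L(p+t)+\int_{|\omega-p|>t}d\omega\, b'L.$$

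At $q=2p$ the second term of (21) vanishes at $\omega=p$, so

$$L(p\pm t)=\frac{|a|^2}{2\pi}\log\frac{2t}{M}+O(t).$$

The quantity in braces in (28) is therefore $R(2p)+(|a|^2/2\pi)\log(2s_0/M)$. Using (17), the dependence on $s_0$ cancels and we obtain our second result,

$$\boxed{\;\delta E=\frac{\Delta^2}{4\pi}\left[\log\frac{\Delta^2}{M^2}-1\right]+R(2p)\,\epsilon^2+o(\epsilon^2),\qquad q=2p.\;} \tag{29}$$

For $p=0$, this derives the form proposed by Naculich [7] with the massive states under control. For general $p$, the shift differs from that of the empty string only by $[R(2p)-R(0)]\epsilon^2$, to this order. The logarithm is unchanged, and it overwhelms (4) at small $\epsilon$ whatever the value of $K$. **The string is therefore unstable for every $p$, every Weinberg angle and all non-zero quark masses.**

The instability can be weak. When $K+\hbar R\gg\hbar|a|^2$, the total energy along this direction is least at

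$$\Delta\simeq M\exp\left[-\frac{2\pi\,[K(2p)+\hbar R(2p)]}{\hbar|a|^2}\right]. \tag{30}$$

The gradient energy in $K(2p)$ makes this exponentially small at high density. Section 7 describes an instability that is not suppressed in this way.

### 6.4 Comparison With The Numerical Results

For $p=q=0$, equation (29) predicts, up to its remainder, that

$$\delta E(5\epsilon)=25\left[\delta E(\epsilon)+\frac{\Delta^2}{4\pi}\log25\right]. \tag{31}$$

At their smaller amplitude, Groves and Perkins [10] report $\delta E=-0.0033\pm0.00002$ and a lifted zero mode of mass $0.0505$. Taking this mass for $\Delta$, (31) gives $-0.0662\pm0.0005$ at five times the amplitude. They found $-0.0667\pm0.0002$, whereas quadratic scaling would give $-0.0825$. The logarithm thus accounts for the departure from quadratic scaling in their data.

As a second check, subtract (29) at $p=0$ from $\epsilon^2\Pi(0,p)$. The result is $(\Delta^2/2\pi)[\log(2p/\Delta)+\frac12]$, which is the positive energy contribution of [7,10] for $\Delta\ll p$.

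### 6.5 Unequal Fermi Levels and Massive Bound States

We now fill the two zero modes up to arbitrary energies $p_u$ and $p_d$. We also allow any population of finitely many massive bound states, over a bounded range of momentum. Let $\Gamma(s)$ be the occupation operator of this state, and choose

$$q=p_u+p_d.$$

To establish an instability it is enough to exhibit a nearby state with lower energy and the same quark numbers and momentum. We construct one in two steps.

The first step is to carry $\Gamma$ into the perturbed background at a cost of $O(\epsilon^2)$. At most two levels of $H(s,0)$ lie in $(-M,M)$. Hence at least one of the energies $0,\pm M/2$ is a distance $M/4$ or more from the spectrum. Choose one such energy for each $s$, taking $0$ at large $|s|$, and let $P_\epsilon$ project onto all states below it.

The operators $(P_\epsilon-\frac12)H-F(H)$ and $P_\epsilon-b(H)$ have rank at most two, depend smoothly on $\epsilon$, and vanish at large $|s|$. Together with appendix B and (8), this shows that the energy, quark numbers and momentum of the state $P_\epsilon$ are smooth and even in $\epsilon$.

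Let $U$ be given by (22) for this projector. Apply (22) once more to map the span of $Uu_0,Ud_0$ back onto the span of $u_0,d_0$, and follow it by a $2\times2$ unitary matrix. This alters $U$ by a smooth operator of finite rank and makes it the identity on $u_0$ and $d_0$. The resulting $U$ preserves the domain of $H$ and satisfies $TU(\epsilon)T=U(-\epsilon)$.

The state $U\Gamma U^\dagger$ differs from $P_\epsilon$ by a smooth operator of finite rank, over a bounded range of $s$. Its energy, quark numbers and momentum are therefore also smooth and even in $\epsilon$. Each differs from its unperturbed value by $O(\epsilon^2)$.

The second step rotates the zero modes near their Fermi points. Put $x=s-(p_u-p_d)/2$. On the span of $u_0$ and $d_0$, the Hamiltonian and the occupation operator are

$$\begin{pmatrix}p_u&0\\0&p_d\end{pmatrix}+N,\qquad N=\begin{pmatrix}x&\epsilon a\\ \epsilon a^*&-x\end{pmatrix},\qquad \text{and}\qquad\tfrac12(1-T\,\mathrm{sgn}\,x).$$

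For $|x|<M$, replace the occupation operator by $\frac12(1-N/\sqrt{x^2+\Delta^2})$. The change $\delta\Gamma$ is traceless, and

$$\mathrm{tr}\,T\delta\Gamma=\mathrm{sgn}\,x-\frac{x}{\sqrt{x^2+\Delta^2}}$$

is odd in $x$. Both quark numbers are therefore unchanged, as is the momentum $s+qT/2$. For the same reason $p_u$ and $p_d$ drop out of the energy. The energy changes by $\int(dx/2\pi)\,\mathrm{tr}\,N\delta\Gamma=-J(M)$.

The $O(\epsilon^2)$ changes in the charges from the first step can be compensated by placing quarks, antiquarks and photons far from the string, at a cost of $O(\epsilon^2)$. At fixed quark numbers and momentum we thus have a state with

$$\boxed{\;\delta E\leq\frac{\Delta^2}{4\pi}\log\frac{\Delta^2}{M^2}+C\epsilon^2\;} \tag{32}$$

for some finite $C$. The instability survives unequal Fermi levels and populated massive bound states.

The first step works for any $q$. Other colours and quark doublets therefore add at most $O(\epsilon^2)$, and cannot remove the logarithm.

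## 7. The Classical Instability at High Density

It might still be hoped that a large population removes the classical instability and leaves only the weak effect (30). We now show that this fails at weak coupling. Only perturbations with $q=0$ are needed, and the Fermi edges need not be sharp.

Let the zero modes have occupation numbers $0\le n_j(\omega)\le1$, equal to $\Theta(-\omega)$ outside a bounded interval. We assume only that the population is not inverted, meaning $n_j(\omega)\leq n_j(-\omega)$ for $\omega>0$. The energy it carries is

$$\mathcal E=\mathcal E_u+\mathcal E_d,\qquad \mathcal E_j=\int\frac{d\omega}{2\pi}\,[n_j(\omega)-\Theta(-\omega)]\,\omega\geq0. \tag{33}$$

The empty string is covered by (29), so we take $\mathcal E>0$.

### 7.1 Transverse Perturbations

For a transverse perturbation with $q=0$ we have $H^2=(h+\epsilon\hat V)^2+s^2$. The two levels are therefore exactly $\pm\sqrt{s^2+m^2}$, where $\pm m$ are their values at $s=0$. Hence

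$$\delta E=\delta E_{sea}+\int_0^\infty\frac{d\omega}{2\pi}\,\mathcal N(\omega)\left(\sqrt{\omega^2+m^2}-\omega\right), \tag{34}$$

where $\mathcal N=\sum_j[n_j(\omega)+1-n_j(-\omega)]$ lies between 0 and 2.

Compare this with the sharp population $\mathcal N_*=2\Theta(\bar p-\omega)$ that carries the same energy, so that $\bar p^2=2\pi\mathcal E$. The function $k(\omega)=(\sqrt{\omega^2+m^2}-\omega)/\omega$ is non-increasing. Therefore

$$\int d\omega\,(\mathcal N-\mathcal N_*)\,\omega k(\omega)=\int d\omega\,(\mathcal N-\mathcal N_*)\,\omega\,[k(\omega)-k(\bar p)]\leq0.$$

The sharp population is thus the most effective one. Writing $R_T=R(0)$, equation (25) gives

$$\delta E\leq\epsilon^2\left[R_T+\frac{|a|^2}{4\pi}\log\frac{8\pi\mathcal E}{M^2}\right]+O(\epsilon^4). \tag{35}$$

The stabilising effect grows at most logarithmically with $\mathcal E$.

### 7.2 Longitudinal Perturbations

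For a longitudinal perturbation $V$ commutes with $\alpha$, so $a=0$. The state $v_d=V^\dagger u_0$ now has $\alpha=+1$. At $q=0$ the numerator of (19) gives $2\omega$ and the denominator is $-h_d^2$. The down quark behaves in the same way, so

$$\sigma_j(\omega)=-2\beta_j\omega,\qquad \beta_u=\langle v_d|h_d^{-2}|v_d\rangle,\qquad \beta_d=\langle v_u|h_u^{-2}|v_u\rangle. \tag{36}$$

Both coefficients are strictly positive, since $\|v_d\|^2=\int d^2x\,|w_3|^2B_u^2$ and $\|v_u\|^2=\int d^2x\,|w_3|^2B_d^2$.

With $a=0$, equation (23) shows that $E_j-\omega_j=O(\epsilon^2)$ uniformly through the crossing. We may therefore take the limit inside the integral in (14), which gives

$$\delta E=\epsilon^2\left[R_L-2\beta_u\mathcal E_u-2\beta_d\mathcal E_d\right]+o(\epsilon^2). \tag{37}$$

Here $R_L$ is the finite coefficient for the empty string. Every population lowers the energy of this perturbation, by an amount *linear* in the energy it carries. The up and down quarks form counter-streaming beams, and the effect is analogous to the Weibel instability of a plasma [16].

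### 7.3 The Absence of a Stable Window

Suppose the classical string has a transverse mode with $K=K_T<0$, as is found for physical couplings [3]. Fix any longitudinal perturbation, with classical coefficient $K_L$, and let $\beta=\min(\beta_u,\beta_d)$. By (35) and (37), stability requires both

$$\mathcal E\geq\frac{M^2}{8\pi}\exp\left[\frac{4\pi(|K_T|-\hbar R_T)}{\hbar|a|^2}\right]\qquad\text{and}\qquad \mathcal E\leq\frac{K_L+\hbar R_L}{2\hbar\beta}. \tag{38}$$

If $a=0$ for the classical mode, the population has no effect on it at order $\epsilon^2$.

Weak coupling at fixed mass ratios corresponds to small $\hbar$. The lower bound in (38) then grows exponentially in $1/\hbar$, while the upper bound grows only linearly. The two conditions are incompatible.

The remaining instability is not small. For $\mathcal E\le M^2\hbar^{-3/2}$, the total coefficient of $\epsilon^2$ for the transverse mode is at most $K_T+O(\hbar\log\hbar^{-1})$. For larger $\mathcal E$, the longitudinal coefficient is at most $K_L+\hbar R_L-2\beta M^2\hbar^{-1/2}$. Hence, for sufficiently small $\hbar$, **every non-inverted population leaves one of these two fixed perturbations with a coefficient below $K_T/2$.**

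## 8. Conclusions

We have obtained the density dependence of the renormalised quark energy of a perturbed Z-string in closed form, including all massive states. The stabilising effect found in [7,10] is real for uniform transverse perturbations. It is reversed for wave numbers above the Fermi momentum, and at twice the Fermi momentum the logarithm of the empty string returns in full. No choice of Fermi levels therefore makes the Z-string stable. When the classical string is unstable and the coupling is weak, a negative curvature of classical size also persists at every density.

These results concern the same order ħ static energy in which stabilisation was proposed, and their limits should be noted.

- Boson and lepton loops are omitted. Any contribution bounded above by a multiple of $\epsilon^2$ would leave the instability of section 6 intact.
- Interactions between the trapped quarks, including the fields sourced by their charge and current, are formally of higher order and are omitted. They need not be small once $\hbar\mathcal E$ is of order $M^2$, and could modify section 7 at such densities.
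- The logarithm of section 6 requires sharp Fermi edges, although the result of section 7 does not.
- We have not determined the end point of either instability.

If quarks do support a stable string descended from the Z-string, then at this order it must contain a charged condensate. Our results suggest looking for one that twists along the string with wave number $p_u+p_d$.

## Appendix A: The Zero Modes

The existence of zero modes is well known [6]. We also need their uniqueness and positivity, which we derive here. Since $\alpha$ anticommutes with $h_u$, zero modes may be taken to have definite $\alpha$ and definite angular momentum. They are smooth by elliptic regularity.

Let $c_{R,L}$ be the up quark charges and put $S(r)=\int_0^r dr'\,\nu/r'$. Then $e^S$ is asymptotically proportional to $r$.

For $\alpha=+1$, take the spinor $(A,0,0,iB)^Te^{in\theta}$. The radial equations are real,

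$$A'-\frac{n-c_R\nu}{r}A=-m_ufB,\qquad B'+\frac{n-c_L\nu}{r}B=-m_ufA,$$

so we may take $A$ and $B$ to be real. Using (2),

$$(e^SAB)'=-m_ufe^S(A^2+B^2).$$

The function $e^SAB$ is monotonic, and for a normalisable solution it is integrable. It therefore tends to zero at infinity, and so $AB>0$ for all $r\geq0$.

Smoothness at the origin now forces $n=0$. The solution is unique, since otherwise some combination would have $A(0)=0$. It exists because for $n=0$ the equations are non-singular at the origin and have one exponentially decaying solution. Neither function vanishes, so both can be taken positive.

For $\alpha=-1$, take $(0,iBe^{i(n+1)\theta},Ae^{i(n-1)\theta},0)^T$. Then

$$B'+\frac{n+1-c_R\nu}{r}B=m_ufA,\qquad A'-\frac{n-1-c_L\nu}{r}A=m_ufB,$$

which gives

$$(r^2e^{-S}AB)'=m_ufr^2e^{-S}(A^2+B^2).$$

The function $r^2e^{-S}AB$ vanishes at the origin and, by the same argument, at infinity. Hence $A=B=0$.

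Finally, reflect $\theta\to-\theta$ and multiply each two component spinor by $\sigma^1$. This turns $h_d$ into an operator of the form $h_u$, with the charges reversed, and sends $\alpha\to-\alpha$. The reversed charges satisfy the up quark relation in (2). This yields $d_0$ in (9).

## Appendix B: Smoothness of the Ultraviolet Contribution

Here we derive (13). Replacing $s$ by $-i\partial_z$ in (7) gives a Dirac operator $H$ in three dimensions. Its coefficients are independent of $z$, are bounded together with all their derivatives, and depend linearly on $q$ and $\epsilon$. For a smooth, rapidly decreasing function $\xi$,

$$\partial_\epsilon\langle\xi\rangle=\int d^2x\;\mathrm{tr}\left[\hat V(x)\,\xi'(H)(x,x)\right], \tag{39}$$

where $\xi'(H)(x,x')$ is the kernel of $\xi'(H)$.

We first show that $\langle\xi\rangle$ is smooth in $q$ and $\epsilon$. Write

$$\xi'(H)=(H^2+1)^{-l}\,\zeta(H)\,(H^2+1)^{-l},$$

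where $l\geq1$ and $\zeta$ is again rapidly decreasing. By Duhamel's formula, the $k$th parameter derivative of $e^{itH}$ has norm $O(|t|^k)$. Fourier transformation then shows that $\zeta(H)$ is a smooth family of bounded operators.

The operator $(H^2+1)^{-l}$ is a smooth family of maps from $L^2$ to the Sobolev space of order $2l$. In three dimensions that space embeds in the bounded continuous functions. The kernel in (39) is therefore smooth in the parameters, uniformly in $x$. Since $\hat V$ is integrable, $\langle\xi\rangle$ is smooth.

For small proper time we use the standard heat kernel expansion [17]. For a smooth family of operators of Laplace type in three dimensions, the heat kernel has the asymptotic expansion

$$(4\pi t)^{-3/2}e^{-|x-x'|^2/4t}\sum_{k\ge0}a_k(x,x')\,t^k.$$

This may be differentiated with respect to the positions and the parameters. The remainders are controlled by finitely many derivatives of the coefficients, so here they are uniform in $x$. Applying this to (39) with $\xi=e^{-tE^2}$ gives

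$$\langle e^{-tE^2}\rangle=(4\pi t)^{-3/2}\left[\mathcal A_1t+\mathcal A_2t^2+O(t^3)\right].$$

The coefficients $\mathcal A_{1,2}$ are polynomials in $q$ and $\epsilon$, and the estimate holds for every parameter derivative.

Split the integral in (12) at the subtraction point $t=\mu$. The counter term is

$$E_{CT}=\frac1{32\pi^2}\left[\mathcal A_1\left(\frac1\tau-\frac1\mu\right)+\mathcal A_2\log\frac\mu\tau\right],$$

which at $q=0$ is the prescription of [10]. After it is subtracted, the integral over $t<\mu$ converges as $\tau\to0$, together with all its parameter derivatives. That part of the energy is therefore smooth.

The integral over $t>\mu$ is $\langle F_\mu\rangle$, where

$$F_\mu(E)=\frac1{4\sqrt\pi}\int_\mu^\infty\frac{dt}{t^{3/2}}e^{-tE^2}=-\frac{|E|}2+\frac1{2\sqrt{\pi\mu}}+\frac1{4\sqrt\pi}\int_0^\mu\frac{dt}{t^{3/2}}\left(1-e^{-tE^2}\right).$$

The last integral is an entire function of $E$. Thus $F_\mu-G$ is smooth and rapidly decreasing, and $\langle F_\mu-G\rangle$ is smooth.

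We conclude that $E_F=\delta E_{sea}-\langle G\rangle$ is smooth in $q$ and $\epsilon$. It vanishes at $\epsilon=0$ and is even in $\epsilon$ by (8). This proves (13).

Section 6.5 also needs the quark numbers and momentum of the smoothed sea, that is, the regulated traces of $(b(H)-\frac12)$ with $(1\pm T)/2$ and with $s+qT/2$. For the quark numbers, add $\kappa(1\pm T)/2$ to $H$ and differentiate $E_F$ at $\kappa=0$. The argument above applies unchanged with $\kappa$ as an extra parameter. For the momentum, $s$ commutes with $H$, so it only inserts $-i\partial_z$ into (39). This is covered by taking $l\geq2$ and subtracting any divergent terms of the small $t$ expansion as before. Each of these quantities is therefore smooth and even in $\epsilon$.
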